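\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\swapnumbers
\newtheoremstyle{newplain}{5pt}{5pt}{\itshape}{}{\rmfamily\scshape}{. ---}{.5em}{}
\newtheoremstyle{newremark}{5pt}{5pt}{\rmfamily}{}{\rmfamily\scshape}{. ---}{.5em}{}
\theoremstyle{newplain}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{newremark}
\newtheorem{Empty}[Theorem]{}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\DeclareMathOperator{\rmdist}{dist}
\DeclareMathOperator{\rmHom}{Hom}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
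\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Null sets and Lipschitz fields of planes]{On Null Sets and Lipschitz Fields of Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of De Pauw's theorem that a Borel set $A \subset \Rn$ is Lebesgue null exactly when almost every plane of a given Lipschitz field of $m$ planes meets it in an $\calH^m$ null set. The proof uses neither local frames nor the area or coarea formula.
\end{abstract}

\maketitle

\tableofcontents

\section{Foreword}

Suppose that through each point $x \in \Rn$ there passes an $m$ dimensional plane $\bW(x) = x + \bW_0(x)$, with direction $\bW_0(x)$ in the Grassmannian $\bG(n,m)$. Do the slices $A \cap \bW(x)$ of a Borel set $A$ decide whether $A$ is Lebesgue null? For parallel planes they do, by the Theorem of \textsc{G. Fubini}. For arbitrary planes they do not: \textsc{O. Nikod\'ym} \cite{NIK} constructed a set of full measure in the unit square, each point of which lies on a line that meets the set nowhere else. \textsc{Th. De Pauw} \cite{DEP.19} found that Lipschitz dependence on $x$ is enough for a positive answer.

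\begin{Theorem*}
For a Lipschitz field $\bW_0 : \Rn \to \bG(n,m)$ and a Borel set $A \subset \Rn$, each of the following conditions implies the other two.
\begin{enumerate}
\item[(A)] $\calL^n(A)=0$;
\item[(B)] $\calH^m(A \cap \bW(x))=0$ at $\calL^n$ almost all points $x$ of $A$;
\item[(C)] $\calH^m(A \cap \bW(x))=0$ at $\calL^n$ almost all points $x$ of $\Rn$.
\end{enumerate}
\end{Theorem*}

We reprove this in \ref{main}, in the general form \cite[7.1]{DEP.19} where $\bW_0$ is defined on an arbitrary subset of $\Rn$.

The original proof applies the coarea formula on the rectifiable set $\Sigma = \{(x,u) : u \in \bW(x)\}$ and estimates the Jacobians of its two projections. This gives $(A) \Rightarrow (C)$. For $(B) \Rightarrow (A)$ it shows that a Radon--Nikod\'ym derivative is positive, by means of a second fibered space, a degree argument, and the covering and density theorems. In \cite{DEP.22} \textsc{De Pauw} develops this method into a density estimate. He also points out there, in \S 2, a shorter route to $(B) \Rightarrow (A)$: choose near a point a Lipschitz orthonormal frame $\bw_1,\ldots,\bw_m$ of $\bW_0$, show that $(\xi,t) \mapsto \xi + \sum_i t_i \bw_i(\xi)$ is a local bi-Lipschitz chart when $\xi$ ranges over a transversal plane, and use Fubini's Theorem. Such charts do not give $(A) \Rightarrow (C)$, which concerns entire planes, and these may cross one another away from their base points. For that implication \cite{DEP.22} again relies on the coarea formula on $\Sigma$. This combination is the simplest earlier proof that I know of.

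Here both implications come from a single family of globally defined maps. Let $P(x)$ be the orthogonal projection onto $\bW_0(x)$ and put
\begin{equation*}
T_v(x) = x + P(x)v \,, \qquad v \in \Rn \,.
\end{equation*}
For fixed $x$, the map $v \mapsto T_v(x)$ parametrizes $\bW(x)$. It has $n-m$ redundant variables, which do no harm and spare us the choice of a frame. The slice $A \cap \bW(x)$ is null if and only if $T_v(x) \notin A$ for almost every $v$, \ref{slices}. Fubini's Theorem now lets us fix $v$ instead of $x$, and what is left is a Lipschitz map $T_v$ of $\Rn$ into itself. When $v$ is small, $T_v$ moves points little and at worst halves distances, so it cannot push a compact set of positive measure off itself, \ref{small}. This is $(B) \Rightarrow (A)$. For $v$ of any size, $\det DT_v(x)$ is a polynomial in $v$ that equals $1$ at the origin. Hence $T_v$ is nondegenerate at $x$ for almost every pair $(x,v)$, and where it is nondegenerate it pulls null sets back to null sets, \ref{generic}. This is $(A) \Rightarrow (C)$. No charts, transversals, rectifiable sets or Jacobian estimates are needed.

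The ingredients have precedents. For a Lipschitz unit vector field $\bw$ and small $s$, the maps $x \mapsto x + s\bw(x)$ were studied by \textsc{I. Assani} \cite{ASS}. He deduced from their bi-Lipschitz property that averages along the field converge in $L^p$ norm, and that a null set meets almost every short segment of the field in zero length. For such line fields $(B) \Rightarrow (A)$ can be read off from his norm convergence, and \ref{small} rests on the same observation. The use of a thin neighborhood of a compact set in \ref{small} is taken from the proof by \textsc{K. Stromberg} \cite{STR} of the Theorem of \textsc{H. Steinhaus} on difference sets. The idea of reaching the distant parts of the planes through a nonzero polynomial is \textsc{De Pauw}'s \cite[4.4(2)]{DEP.19}, and the decomposition in \ref{generic} is a crude form of a standard one \cite[3.2.2]{GMT}. What this note adds is the parametrization by $T_v$, which reduces the whole theorem, in every dimension and codimension, to these elementary arguments.

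As a by-product, \ref{small} shows that the upper density of $A \cap \bW(x)$ at $x$ equals $1$ for almost every $x \in A$, see \ref{density}. The main theorem of \cite{DEP.22} gives the lower bound $2^{-n}$; for the line fields just mentioned, the value $1$ also follows from \cite{ASS}. Whether the density exists as a limit belongs to the differentiation problem of \textsc{A. Zygmund}, which we do not address.

\section{Preliminaries}

\begin{Empty}[Notation]
We fix integers $1 \leq m \leq n-1$. We write $\calL^n$ for Lebesgue outer measure, $\calH^m$ for Hausdorff measure, $\bB(x,r)$ for closed balls in $\Rn$, and $\balpha(k)$ for the volume of the unit ball of $\R^k$. On any $m$ dimensional plane, $\calH^m$ is the Lebesgue measure of that plane. The words \emph{null} and \emph{almost every} refer to Lebesgue measure. The distance between $W,W' \in \bG(n,m)$ is the operator norm $\|P_W - P_{W'}\|$, where $P_W$ is the orthogonal projection onto $W$.
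\end{Empty}

\begin{Empty}[Classical facts]
\label{facts}
Besides Fubini's Theorem and the inner regularity of $\calL^n$, the proof uses the following.
{\it
\begin{enumerate}
\item If $X \subset \Rn$, $c > 0$, and $f : X \to \Rn$ satisfies $|x-x'| \leq c\,|f(x)-f(x')|$ for all $x,x' \in X$, then $\calL^n(X) \leq c^n \calL^n(f(X))$.
\item A real valued Lipschitz function on a subset of $\Rn$ has a Lipschitz extension to $\Rn$.
\item A Lipschitz function on $\Rn$ is differentiable almost everywhere.
\item The zero set of a nonzero polynomial on $\Rn$ is null.
\end{enumerate}
}
Fact (1) is the usual bound for the measure of a Lipschitz image, applied to $f^{-1}$, see \cite[2.10.11 and 2.10.35]{GMT}. Facts (2) and (3) are the Theorems of \textsc{E. J. McShane} and \textsc{H. Rademacher} \cite[2.10.44 and 3.1.6]{GMT}. Fact (4) follows from Fubini's Theorem by induction on $n$, see \cite[2.6.5]{GMT}.
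\end{Empty}

\section{Common setting}

\begin{Empty}[Definition of $T_v$ and $G$]
\label{setting}
From now on $S \subset \Rn$ is any set, $\bW_0 : S \to \bG(n,m)$ is Lipschitz, $\bW(x) = x + \bW_0(x)$ for $x \in S$, and $A \subset S$ is a Borel subset of $\Rn$. Applying \ref{facts}(2) to each matrix entry of $x \mapsto P_{\bW_0(x)}$, we extend this map to $P : \Rn \to \rmHom(\Rn,\Rn)$ with
\begin{equation*}
\|P(x)-P(x')\| \leq \Lambda |x-x'| \,, \qquad x,x' \in \Rn \,,
\end{equation*}
for some $\Lambda > 0$. We do not need $P(x)$ to be a projection when $x \notin S$. For $x,v \in \Rn$ let
\begin{equation*}
T_v(x) = x + P(x)v \,, \qquad \text{and let} \qquad G = \{ (x,v) \in \Rn \times \Rn : T_v(x) \in A \} \,.
\end{equation*}
Since $T_v(x)$ is continuous in $(x,v)$, the set $G$ is Borel. We write $G_x = \{ v : (x,v) \in G \}$.
\end{Empty}

\begin{Empty}
\label{slices}
{\it For every $x \in S$, one has $\calH^m(A \cap \bW(x)) = 0$ if and only if $G_x$ is null.}
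\end{Empty}

\begin{proof}
Write $v = w + w'$ with $w \in \bW_0(x)$ and $w' \in \bW_0(x)^\perp$. Then $T_v(x) = x + w$. In these orthogonal coordinates $G_x$ is therefore the product of $(A \cap \bW(x)) - x$ with $\bW_0(x)^\perp$.
\end{proof}

\section{Two properties of the maps $T_v$}

\begin{Proposition}[Small $v$]
\label{small}
If $K \subset S$ is compact, then
\begin{equation*}
\lim_{v \to 0} \calL^n \left( K \setminus T_v^{-1}(K) \right) = 0 \,.
\end{equation*}
\end{Proposition}

\begin{proof}
Let $\Lambda |v| \leq 1/2$, so that $|T_v(x)-T_v(x')| \geq \frac{1}{2}|x-x'|$ for all $x,x'$. Since $T_v$ moves each point of $K$ by at most $|v|$, it maps $K \setminus T_v^{-1}(K)$ into $N_{|v|}$, where $N_r = \{ u : 0 < \rmdist(u,K) \leq r \}$. By \ref{facts}(1),
\begin{equation*}
\calL^n \left( K \setminus T_v^{-1}(K) \right) \leq 2^n \calL^n \left( N_{|v|} \right) \,.
\end{equation*}
As $r \downarrow 0$ the bounded Borel sets $N_r$ decrease to the empty set, so their measures tend to $0$.
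\end{proof}

\begin{Proposition}[Almost every $v$]
\label{generic}
If $A$ is null, then $G_x$ is null for almost every $x \in \Rn$.
\end{Proposition}

\begin{proof}
Let $R$ be the union of the closed sets
\begin{equation*}
R_k = \bigcap_{|h| \leq 1/k} \big\{ (x,v) : |h| \leq k\,|T_v(x+h) - T_v(x)| \big\} \,, \qquad k = 1,2,\ldots
\end{equation*}
Fix $k$ and $v$, and split $\{ x : (x,v) \in G \cap R_k \}$ into countably many pieces of diameter at most $1/k$. On each piece $T_v$ satisfies the hypothesis of \ref{facts}(1) with $c=k$ and takes its values in $A$, so each piece is null. By Fubini's Theorem the Borel set $G \cap R_k$ is null, and hence so is $G \cap R$.

It remains to show that the complement of $R$ is null. Let $x$ be a point where $P$ is differentiable. Then every $T_v$ is differentiable at $x$, with
\begin{equation*}
DT_v(x)h = h + \big( DP(x)h \big) v \,.
\end{equation*}
Thus $v \mapsto \det DT_v(x)$ is a polynomial with value $1$ at $v=0$. By \ref{facts}(4), $DT_v(x)$ is invertible for almost every $v$. For such $v$,
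\begin{equation*}
\liminf_{h \to 0} \frac{|T_v(x+h)-T_v(x)|}{|h|} = \min_{|e|=1} |DT_v(x)e| > 0 \,,
\end{equation*}
so $(x,v) \in R_k$ for large $k$. By \ref{facts}(3) this applies to almost every $x$, and Fubini's Theorem shows that the complement of $R$ is null. Therefore $G$ is null, and so are almost all its sections $G_x$.
\end{proof}

\section{Proof of the theorem}

\begin{Theorem}
\label{main}
Let $\bW_0 : S \to \bG(n,m)$ be a Lipschitz map on a set $S \subset \Rn$, and let $A$ be a Borel set contained in $S$. Each of the following conditions implies the other two.
\begin{enumerate}
\item[(A)] $\calL^n(A)=0$;
\item[(B)] $\calH^m(A \cap \bW(x))=0$ at $\calL^n$ almost all points $x$ of $A$;
\item[(C)] $\calH^m(A \cap \bW(x))=0$ at $\calL^n$ almost all points $x$ of $S$.
\end{enumerate}
\end{Theorem}

\begin{proof}
$(A) \Rightarrow (C)$. Combine \ref{generic} with \ref{slices}.

$(C) \Rightarrow (B)$. This holds because $A \subset S$.

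$(B) \Rightarrow (A)$. By \ref{slices} and Fubini's Theorem, the Borel set $G \cap (A \times \Rn)$ is null. Taking sections in the other variable, we find that $A \cap T_v^{-1}(A)$ is null for almost every $v$, and in particular along some sequence $v_j \to 0$. For every compact $K \subset A$ we then have, by \ref{small},
\begin{equation*}
\calL^n(K) = \calL^n \left( K \setminus T_{v_j}^{-1}(K) \right) \longrightarrow 0 \,.
\end{equation*}
All compact subsets of $A$ are thus null, and $\calL^n(A) = 0$ by inner regularity.
\end{proof}

The theorem is now proved. We close with the by-product announced in the Foreword.

\begin{Proposition}[Upper density]
\label{density}
Under the hypotheses of \ref{main}, almost every $x \in A$ satisfies
\begin{equation*}
\limsup_{r \to 0^+} \frac{\calH^m \big( A \cap \bW(x) \cap \bB(x,r) \big)}{\balpha(m) r^m} = 1 \,.
\end{equation*}
\end{Proposition}

\begin{proof}
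The quotient never exceeds $1$, and up to a null set $A$ is a countable union of compact sets. We may therefore assume that $A = K$ is compact. For $x \in K$ let
\begin{equation*}
\theta_r(x) = r^{-n} \calL^n \big( \{ v \in \bB(0,2r) : T_v(x) \notin K \} \big) \,.
\end{equation*}
By Fubini's Theorem $\theta_r$ is Borel, and \ref{small} gives
\begin{equation*}
\int_K \theta_r \, d\calL^n = r^{-n} \int_{\bB(0,2r)} \calL^n \left( K \setminus T_v^{-1}(K) \right) d\calL^n(v) \longrightarrow 0 \qquad \text{as } r \to 0^+ \,.
\end{equation*}
By Fatou's Lemma, $\liminf_j \theta_{1/j}(x) = 0$ for almost every $x \in K$. Finally, write $v = w+w'$ as in \ref{slices} and keep only those $v$ with $|w| \leq r$ and $|w'| \leq r$. This yields
\begin{equation*}
\theta_r(x) \geq \balpha(n-m) \, r^{-m} \, \calH^m \big( (\bW(x) \cap \bB(x,r)) \setminus K \big) \,.
\end{equation*}
Since $\calH^m(\bW(x) \cap \bB(x,r)) = \balpha(m)r^m$, the upper limit in the statement equals $1$ wherever $\liminf_j \theta_{1/j}(x) = 0$.
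\end{proof}

\end{document}
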